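\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\DeclareMathOperator*{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\OPT}{\mathrm{OPT}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Tight Time-Space Bounds for Bloom Filters with Constant Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Bloom filter represents a set of $n$ elements with false positive probability $\eps$, and needs at least about $n\log\frac1\eps$ bits to do so. We determine how many additional bits are needed when a query may read only $t\ge2$ memory cells of $w$ bits each. For the usual word size, up to polylogarithmic factors and an additive $O(\log n)$, the answer is
\[
n\cdot\exp\Big(-\frac{w}{\log(1/\eps)}\,(t-1-\ln t)\Big).
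\]
This covers every constant $\eps\le1/2$, and the lower bound holds for all adaptive query algorithms. The previous lower bound had an unspecified constant in the exponent and required $w\ge\log u$, where $u$ is the size of the universe. Our method applies to every word size. In the bit-probe model it shows that the overhead of xor filters is optimal up to a factor of two in the exponent.

We also consider Sliding Bloom Filters with constant error, whose optimal space is not known even to first order. We show that it is $(c+o(1))n$ for a constant $c$, and that $c$ can be approached arbitrarily closely with constant worst-case time. We do not determine the value of $c$.
\end{abstract}

\section{Introduction}
Given a set $S$ of $n$ elements, we consider the task of storing it in very little memory so that membership can be tested quickly. Members must always be accepted, and any other element may be accepted with probability at most $\eps$. The problem was introduced by Bloom~\cite{Bloom} as a trade-off between space and time, and we call any solution a \emph{filter}. With unlimited time the optimal space is essentially $n\log\frac1\eps$ bits~\cite{Carter}. The bits used beyond this are the \emph{redundancy}.

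Naor and Yogev~\cite{NY} studied filters over a sliding window, with the goal of attaining optimal space and constant time together. Their construction is optimal to first order when $\eps=o(1)$, and they point out that the case of constant $\eps$ is not understood. This is the case that arises in applications, where $\eps$ is a number such as $1\%$. In this paper we ask what fast queries cost when the error is constant. For a fixed set we find the exact exponent of the redundancy. For a sliding window we show that, to first order, speed costs nothing.

The formula in the abstract has a simple meaning. A cell has room for the information of $B=w/\log\frac1\eps$ elements. If each element is assigned $t$ random cells, then a cell is assigned about $\mathrm{Poisson}(tB)$ elements. It receives fewer than $B$ of them with probability about $e^{-B(t-1-\ln t)}$, and then part of it is wasted. There are several reasons to suspect that a cleverer filter could avoid this waste:
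\begin{itemize}
\item Adaptivity: the first probes may steer elements towards lightly loaded cells.
\item Freedom of choice: the filter decides which false positives to make, and they may be correlated in any way.
\item Unread cells can be useful: no member ever reads a zero bit of Bloom's original filter, yet these bits do all the filtering.
\end{itemize}
We show that none of these improves the exponent.

\subsection{Problem Definition}
We work in the cell-probe model. The universe $U$ has size $u$. The memory consists of $m$ cells of $w$ bits and a \emph{header} of $h\le\lceil\log n\rceil$ bits that can be read for free. (Constructions use the header for the index of a successful hash function.) All algorithms have free access to a random tape.

An \emph{$(n,\eps,w,t)$-filter} consists of an algorithm that builds a memory state from a set $S\subseteq U$ of size at most $n$, and a query algorithm that adaptively probes at most $t$ cells. For every $S$:
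\begin{enumerate}
\item every $x\in S$ is accepted with probability $1$;
\item every $x\notin S$ is accepted with probability at most $\eps$.
\end{enumerate}
The probability is over the tape. Throughout, $\log$ is to base $2$, and
\[
L=\log\frac1\eps,\qquad B=\frac wL,\qquad k=tB,\qquad \cE=B\,(t-1-\ln t).
\]
The redundancy of the filter is $R=h+mw-nL$.

We also use the definition of~\cite{NY}. An \emph{$(n,\Delta,\eps)$-Sliding Bloom Filter} reads an unbounded stream. At all times it accepts the last $n$ elements, and it accepts an element that is not among the last $n+\Delta$ with probability at most $\eps$. For $\Delta=\infty$ the second condition applies only to elements that never appeared.

\subsection{Our Contributions}
Our first result is a construction. It does not require $L$ to be an integer.

\begin{theorem}\label{thm:upper}
There is an absolute constant $B_0$ for which the following holds. Let $\eps\le1/2$, $t\ge2$, $2\log n\le w=O(\log n)$ and $B\ge B_0$, and let $n$ be sufficiently large. Then there is an $(n,\eps,w,t)$-filter with non-adaptive probes and redundancy
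\[
R=O\big(nL\,e^{-\cE}+\log n\big).
\]
\end{theorem}

Our main result is the matching lower bound.

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ such that every $(n,\eps,w,t)$-filter with $u\ge n^2/\eps$ satisfies the following.
\begin{enumerate}
\item For all $w,t\ge1$: \quad $R\ge n\,(k+t+1)^{-C}\exp\big(-k/(1-2^{-w})\big)-O(w+\log n)$.
\item If $t\ge2$ and $w\ge\max\{L,\log n\}$: \quad $R\ge n\,k^{-C}e^{-\cE}-O(w)$.
\end{enumerate}
\end{theorem}

Whenever $ne^{-\cE}\ge1$ we have $k=O(\log n)$, so Theorem~\ref{thm:upper} and the second bound match up to polylogarithmic factors. For constant error they give the following.

\begin{corollary}\label{cor:main}
Fix $\eps\le1/2$, $t\ge2$ and $\beta\ge2$. Let $w=\lceil\beta\log n\rceil$, $u\ge n^2/\eps$ and
\[
\chi=\frac{\beta\,(t-1-\ln t)}{\ln(1/\eps)}.
\]
The optimal redundancy is $n^{1-\chi+o(1)}$ if $\chi<1$, and $O(\log n)$ if $\chi\ge1$.
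\end{corollary}

For example, take $\eps=1\%$ and $w=2\log n$. With two, three, four and five probes the optimal redundancy is about $n^{0.87}$, $n^{0.61}$, $n^{0.30}$ and $O(\log n)$, respectively.

The first bound of Theorem~\ref{thm:lower} applies to single bits. Fix integers $L\ge1$ and $k\ge3$. The filter of Dietzfelbinger and Pagh~\cite{DP} xors $k$ strings of $L$ bits, and has redundancy $O(nLe^{-k})$. By our bound, any filter that reads $kL$ bits has redundancy at least $n\,e^{-2k}/(kL)^{O(1)}$ for large $n$.

The lower bound has three ingredients.
\begin{itemize}
\item We replace the construction algorithm by a Gibbs distribution over \emph{all} memory states that accept $S$, favoring states with few false positives. The redundancy then bounds three quantities at once: how far the memory is from uniform, how far $S$ is from a random sample of the accepted elements, and the entropy of the Gibbs distribution.
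\item We show that a cell read by few members usually has a \emph{rival}: another value that accepts the same members and creates hardly any more false positives. This is the step that deals with useful unread cells.
\item Rivals create Gibbs entropy, and a filter can avoid having them only by making $S$ look non-random. Both are paid for in redundancy.
\end{itemize}

Our last result concerns sliding windows. For $\sigma\in(0,\infty]$, let $\OPT(n,u)$ be the least number of bits used by an $(n,\lfloor\sigma n\rfloor,\eps)$-Sliding Bloom Filter that has unlimited time and a free random tape.

\begin{theorem}\label{thm:sliding}
Fix $\eps\in(0,1)$ and $\sigma\in(0,\infty]$. There is a constant $c=c(\eps,\sigma)$ such that $\OPT(n,u)/n\to c$ whenever $n\to\infty$ and $u/n\to\infty$.

Moreover, let $\delta>0$, let $n$ be sufficiently large and let $\log u=o(n)$. Then there is such a filter on a word RAM with $\Omega(\log u)$-bit words that uses $(c+\delta)n$ bits, including its randomness, and performs every operation of an unbounded stream in $O(1)$ time. The time bound does not depend on $\delta$.
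\end{theorem}

These results have limits. Theorem~\ref{thm:sliding} gives a filter that is optimal to first order, but it does not give the value of $c$, so that question remains open. Theorem~\ref{thm:upper} counts probes only, and its construction algorithm is not efficient. Theorem~\ref{thm:lower} concerns the worst-case number of probes.

\subsection{Related Work and Background}
Static filters with $o(n)$ redundancy were obtained by Dietzfelbinger and Pagh~\cite{DP} and by Porat~\cite{Porat}, by solving linear systems. The same idea underlies xor and ribbon filters~\cite{GL,Ribbon}. For $L=1$, Dietzfelbinger and Walzer~\cite{DW} achieve redundancy $O(\log n)$ by reading two random blocks of $O(\log n)$ bits. Our construction uses their access pattern, with $t$ blocks and with random predicates in place of linear equations.

The closest work is that of Hu, Kuszmaul, Liang, Yu, Zhang and Zhou~\cite{HKL}. For $w\ge\log u$ and $u>n^2/\eps$ they prove that a filter has redundancy at least $\lfloor ne^{-O(k)}\rfloor-O(1)$. They also give upper bounds of the same form when $L$ is an integer. When $\eps$ is constant, this lower bound leaves the exponent of $n$ undetermined, and it is vacuous unless $L$ exceeds a suitable multiple of $t$. It does not apply to small cells. The idea of comparing the cells read by $S$ with those read by a random set, through a concentration inequality, appears in their work. We use a version of it in Lemma~\ref{lem:transfer}.

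Several other tools are borrowed. The fractional moments in Section~\ref{sec:upper} are Gallager's~\cite{Gal}. The quantity $\cE$ is a sphere-packing exponent~\cite{SGB} of a Poisson channel, as studied by Wyner~\cite{Wyn}: the value of a cell is the message, and the members that read it are the received points. Conditioning on a random subset of the coordinates is a standard device, see for example~\cite{Mon}.

For filters that change over time, Lovett and Porat~\cite{LP} showed that insertions force $\Omega(n)$ redundancy when $\eps$ is constant. For $\eps=o(1)$ the redundancy is $o(n)$ with insertions only~\cite{KW}, and $n\log e\pm o(n)$ with deletions~\cite{KLZ}. For constant $\eps$ with deletions, see the lower bound of~\cite{CSY} and the construction of~\cite{BHK}. For sliding windows and constant $\eps$, the bounds of~\cite{NY} differ by an additive $O(n)$. Theorem~\ref{thm:sliding} follows the pattern of Pettie and Ramachandran~\cite{PR}, who obtained an optimal algorithm of unknown complexity from optimal solutions to tiny instances.

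\section{The Construction of a Succinct Filter}\label{sec:upper}
Write $q=2^w$, $W=\ln q$ and $\lambda=\ln\frac1\eps$, so that $B=W/\lambda$. Let
\[
\theta_0=\min\{t,1/\eps\},\qquad \cE'=B\big(t(1-1/\theta_0)-\ln\theta_0\big),\qquad m=\Big\lceil\frac{n+5ne^{-\cE'}+10}{B}\Big\rceil .
\]
For $B_0\ge8$ and large $n$ we have $m\le n$.

\subsection{The Algorithm}
For each element $y$, the tape provides $t$ independent uniform cells and a predicate $P_y:[q]^t\to\{0,1\}$. The entries of $P_y$ are independent, and each equals $1$ with probability $\eps$. A query on $y$ reads the $t$ cells and accepts if their contents satisfy $P_y$. To build the filter, take the first memory state that accepts all of $S$.

The tape holds $n-1$ independent copies of these choices. The header names the first copy for which such a state exists. If there is none, the header instructs every query to accept.

\medskip\noindent\textbf{Correctness:}
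Members are always accepted. The memory depends only on the choices made for members, so it is independent of $P_y$ for $y\notin S$. By Lemma~\ref{lem:sat} below, the error is at most $\eps+2^{-(n-1)}$. We absorb the second term by running the construction with $\eps(1-n^{-2})$ in place of $\eps$. This changes $nL$ by $o(1)$ and changes $ne^{-\cE}+1$ by a constant factor.

\medskip\noindent\textbf{Memory consumption:}
The redundancy is $h+L(Bm-n)=O(nLe^{-\cE'}+w)$. If $t\le1/\eps$, then $\cE'=\cE$. Otherwise $t\ge\max\{3,1/\eps\}$, which gives $t(1-\eps)/\lambda\ge2/\ln3>1.8$. In that case $\cE'\ge0.8W\ge\ln n$, and the redundancy is $O(w)$.

\subsection{A Solution Exists}
\begin{lemma}\label{lem:sat}
With probability at least $1/2$, some memory state accepts $n$ given elements.
\end{lemma}
\begin{proof}
First fix the cells assigned to the elements. For a set $T$ of cells, let $e(T)$ be the number of elements whose cells all lie in $T$. Let $Z$ be the number of accepting states.

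Two states that agree exactly on $T$ both accept all the elements with probability $\eps^{2n-e(T)}$. Two uniform states agree exactly on $T$ with probability at most $q^{-|T|}$. By Chebyshev's inequality,
\[
\Pr[Z=0]\le\frac{\mathrm{Var}\,Z}{(\E Z)^2}\le\sum_{T\ne\emptyset}q^{-|T|}\eps^{-e(T)} .
\]
A probability is at most $1$, so each summand may be replaced by its minimum with $1$, and hence by its $\rho$-th power for any $\rho\in[0,1]$. We let $\rho$ depend on $j=|T|$, and put $\theta=\eps^{-\rho}\in[1,1/\eps]$. Averaging over the assignment of cells, the failure probability is at most $\sum_{j=1}^m a_j$, where
\[
a_j=\binom mj\,\theta^{-Bj}\big(1+(\theta-1)x^t\big)^n,\qquad x=j/m .
\]
Write $i=m-j$ and $v=1-x$, and recall that $n\le Bm$. We choose $\theta$ in three ranges.

\medskip\noindent\emph{Small sets: $x\le1/64$.}
Take $\theta=\min\{1/\eps,\;x^{-(t-1)}/8\}$. The last factor of $a_j$ is at most $e^{Bj/8}$, so
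\[
a_j\le\big((e/x)\,\theta^{-B}e^{B/8}\big)^j .
\]
If $\theta=1/\eps$, then $\theta^{-B}e^{B/8}\le e^{-3W/4}\le n^{-3/2}$, and the base is at most $e/\sqrt n$. Otherwise $\theta\ge x^{-1/2}$, and since $B\ge8$ the base is at most $e^2x^3$. These terms sum to less than $1/10$.

\medskip\noindent\emph{Medium sets: $x>1/64$ and $v>1/(kt)$.}
Take $\theta=2$. Then $a_j\le\binom mj e^{-Bmf(x)}$, where
\[
f(x)=\big[x\ln2-\ln(1+x^2)\big]+\big[\ln(1+x^2)-\ln(1+x^t)\big].
\]
The first bracket is concave on $[0,1]$, vanishes at both ends, and exceeds $0.12$ at $x=1/2$. So it is $\Omega(v)$ in our range. The second bracket is at least $x^2(1-x^{t-2})/2=\Omega(\min\{(t-2)v,1\})$. Hence $f(x)\ge c_0\min\{tv,1\}$ for an absolute constant $c_0>0$.

Also, $\ln\binom mj\le\min\{m,\;i\ln(ekt)\}$ and $t\le k$. If $B_0$ is large, it follows that $a_j\le e^{-c_0ki/2}$ when $tv\le1$, and that $a_j\le e^{-c_0Bm/2}$ otherwise. These terms also sum to less than $1/10$.

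\medskip\noindent\emph{Large sets: $v\le1/(kt)$.}
Take $\theta=\theta_0$ and let $G=1+(\theta-1)x^t$, so that $G\ge3/2$. Using $1-x^t\ge tv-t^2v^2/2$,
\[
Bm\ln(G\theta^{-x})=Bm\Big(v\ln\theta+\ln\big(1-(1-1/\theta)(1-x^t)\big)\Big)\le-i\cE'+\frac{i\,ktv}2\le-i\Big(\cE'-\frac12\Big).
\]
Since $a_j=\binom mi(G\theta^{-x})^{Bm}G^{-(Bm-n)}$, these terms sum to at most
\[
\exp\big(me^{1/2-\cE'}\big)\,(2/3)^{5me^{-\cE'}+10}\le(2/3)^{10}<1/10. \qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:upper}.

\section{A Tight Space Lower Bound}\label{sec:lower}
We keep the notation $q$, $W$, $\lambda$, and measure entropy in nats. Let
\[
M=h\ln2+mW,\qquad r=M-n\lambda+1 .
\]
Thus there are $e^M$ memory states, and $r=R\ln2+1$.

We extend the query algorithm to all memory states by rejecting whenever it would exceed $t$ probes. Once the tape is fixed, $A(D)$ denotes the set of elements accepted by the state $D$, and $\alpha(D)=|A(D)|/u$.

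\subsection{The Gibbs Filter}
Let $X=(X_1,\dots,X_n)$ be independent uniform elements of $U$, and let $D_0$ be the state built for them. Then $\E\alpha(D_0)\le\eps+n/u\le\eps(1+1/n)$. By Jensen's inequality we can fix a tape on which there are no false negatives and
\begin{equation}\label{eq:tape}
n\E\ln\alpha(D_0)\le-n\lambda+1 .
\end{equation}
We now discard the construction algorithm. Given $X$, draw $D$ from the states that accept all of $X$, with probability proportional to $\alpha(D)^{-2n}$. Let $K$ be the expectation, over $D$, of the Kullback--Leibler divergence of the law of $X$ given $D$ from the uniform distribution on $A(D)^n$.

\begin{lemma}\label{lem:budget}
We have $\big(M-H(D)\big)+K+\frac12H(D\mid X)\le r$ and $n\E\ln\frac1{\alpha(D)}\le M$.
\end{lemma}
\begin{proof}
The normalizing constant of the Gibbs distribution is at least $\alpha(D_0)^{-2n}$. So by~\eqref{eq:tape},
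\[
H(D\mid X)\ge2n\lambda-2-2n\E\ln\tfrac1{\alpha(D)} .
\]
Also, $I(X;D)=n\ln u-H(X\mid D)=n\E\ln\frac1{\alpha(D)}+K$. Since $I(X;D)\le M$, this gives the second claim. Combining the two relations,
\[
H(D)=H(D\mid X)+I(X;D)\ge n\lambda-1+K+\tfrac12H(D\mid X). \qedhere
\]
\end{proof}

All three terms in the lemma are non-negative, so $R\ge-2$ for every filter. This permits some normalizations.
\begin{itemize}
\item We may assume that $n$ is large and $k\le7\ln n$. Otherwise both bounds of Theorem~\ref{thm:lower} are trivial, since $\cE\ge0.15k$ for $t\ge2$.
\item We add unused cells until $mW\ge n\lambda$. Afterwards $r\le R\ln 2+O(w+h)$, so it suffices to bound $r$ from below. Now $tn/m\le k$, and in particular $t<m$.
\item We add dummy probes so that every query reads exactly $t$ distinct cells.
\end{itemize}
From here on, $D$ is the Gibbs state of this normalized filter.

For a cell $j$, let $Y_j$ be the set of queries that probe $j$ on $D$. This set does not depend on the value $D_j$. Let $A_j(b)\subseteq Y_j$ be the queries in $Y_j$ that accept when $D_j$ is replaced by $b$, and let $A_j=A_j(D_j)$. Define
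\[
\ell_j=\frac{n|A_j|}{|A(D)|},\qquad\pi_j=\frac{n|Y_j|}{|A(D)|}.
\]
The \emph{load} $\ell_j$ is the expected number of elements that read cell $j$, among $n$ uniform elements of $A(D)$. For every $D$,
\begin{equation}\label{eq:sums}
\sum_j\ell_j=tn\le km,\qquad\sum_j\pi_j=\frac{tn}{\alpha(D)} .
\end{equation}

The main definition depends on a parameter $\gamma\in(0,1]$. A value $b\ne D_j$ is a \emph{rival} at cell $j$, for a given list of elements, if
\begin{enumerate}
\item $|A_j(b)|\le(1+\gamma)|A_j|$, and
\item every element of the list that lies in $Y_j$ also lies in $A_j(b)$.
\end{enumerate}
Removing elements from the list never destroys a rival.

\subsection{Rivals Cost Space}
Let $1\le\Lambda\le n/2$ and $\gamma=1/\Lambda$. If $\ell_j\le\Lambda$, let $\phi_j(D)$ be the probability that cell $j$ has a rival for $n$ independent uniform elements of $A(D)$. If $\ell_j>\Lambda$, let $\phi_j(D)=0$.

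\begin{lemma}\label{lem:transfer}
For a uniformly random cell $j$, we have $r\ge\dfrac{n}{32k\Lambda}\E\phi_j(D)$.
\end{lemma}
\begin{proof}
Let $N$ be the number of cells of load at most $\Lambda$ that have a rival for $X$. Writing the rival into such a cell gives a state that still accepts $X$. It multiplies $\alpha$ by at most $1+\gamma\ell_j/n\le1+1/n$, so it multiplies the Gibbs weight by at least $e^{-2}$.

Let $D_{-j}$ denote the rest of the memory. For a cell counted by $N$, the conditional probability of $D_j$ given $X$ and $D_{-j}$ is therefore at most $1/(1+e^{-2})$. Hence
\begin{equation}\label{eq:entropy}
H(D\mid X)\ge\sum_jH(D_j\mid X,D_{-j})\ge\ln(1+e^{-2})\E N\ge\tfrac18\E N .
\end{equation}

Next, fix $D$ and suppose that $X$ is uniform on $A(D)^n$. Let $Z_i^j$ be the probability that cell $j$ is counted by $N$, given $X_1,\dots,X_i$. Let $Z_i=\sum_jZ_i^j$. Then $Z_0=\sum_j\phi_j(D)$ and $Z_n=N$.

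Condition on $X_1,\dots,X_i$, and consider a cell of load at most $\Lambda$. If $X_{i+1}\notin A_j$, then $Z_{i+1}^j$ takes a fixed value $Z_+^j$. Otherwise it is at most $Z_+^j$. In particular, $Z_i^j\ge(1-\Lambda/n)Z_+^j$.

Let $d=\sum_jZ_+^j-Z_{i+1}$, where the sum is over these cells. An element reads $t$ cells, so $0\le d\le t$. Moreover,
\[
\E d=\sum_jZ_+^j-Z_i\le\frac{2\Lambda}nZ_i .
\]
For $0\le a\le1/(4t\Lambda)$ we have $e^{ad}\le1+ad+a^2td$, and so
\[
\E e^{-aZ_{i+1}}\le\exp\big(-aZ_i+a^2t\E d\big)\le\exp\Big(-a\Big(1-\frac1{2n}\Big)Z_i\Big).
\]
Applying this $n$ times, starting from $a=1/(4t\Lambda)$, gives $\E e^{-aN}\le e^{-aZ_0/2}$.

We return to the true law of $X$ given $D$. The variational inequality $\mathrm{KL}(P\|P')\ge\E_Pg-\ln\E_{P'}e^g$, with $g=-aN$, yields
\[
K+a\E N\ge\frac a2\E\sum_j\phi_j(D).
\]
By~\eqref{eq:entropy} and Lemma~\ref{lem:budget}, the left side is at most $K+2H(D\mid X)\le4r$. The lemma follows since $m/t\ge n/k$.
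\end{proof}

\subsection{Rivals Exist}
For an integer $s\ge0$, let $\mathrm{fail}_s(D,j)$ be the probability that cell $j$ has no rival for $s$ independent uniform elements of $A_j$. If $\ell_j\le\Lambda$, then
\begin{equation}\label{eq:phi}
\phi_j(D)\ge\Pr\big[\mathrm{Bin}(n,\ell_j/n)\le s\big]\cdot\big(1-\mathrm{fail}_s(D,j)\big).
\end{equation}
For $1\le Q\le q$, call the pair $(D,j)$ \emph{$s$-admissible} if either $s=0$, or $A_j\ne\emptyset$ and $(\pi_j/\ell_j)^s\le Q$. Informally, $s$ elements then reveal at most $\ln Q$ nats about a cell that holds $\ln q$ nats.

\begin{lemma}\label{lem:rival}
There is an absolute constant $c_1>0$ for which the following holds. Let $\zeta\in(0,1]$, and suppose that
\[
r\le\frac{c_1n}{tk}\Big(\frac{\zeta^5\gamma}{s+1}\Big)^2 .
\]
Then, for a uniformly random cell $j$,
\[
\E\Big[\mathbf 1\{(D,j)\text{ is $s$-admissible}\}\cdot\mathrm{fail}_s(D,j)\Big]\le\frac Qq+\zeta .
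\]
\end{lemma}

The difficulty is that $D_j$ may be determined by the other cells, even though $D$ has almost full entropy. It becomes nearly uniform once a few random cells are hidden. But a value that looks like a rival while these cells are hidden may have many false positives that pass through them. We exclude this by hiding cells at two scales.

\begin{proof}
Set
\[
\tau=\frac\zeta8,\qquad\eta=\frac{\zeta\gamma}{16(s+1)},\qquad\delta=\frac{\eta\zeta^2}{128},\qquad\nu=\frac{\zeta^2}{128}.
\]
Form a set $J_1$ by including each cell other than $j$ independently with probability $\delta/t$. Form $J_2\subseteq J_1$ by keeping each cell of $J_1$ independently with probability $\delta/t$. For $i=1,2$, the \emph{view} $V_i$ consists of $j$, the sets $J_1,\dots,J_i$, the header, and the contents of the cells outside $J_i\cup\{j\}$. Write $b=D_j$.

\medskip\noindent\textbf{Step 1: the value is nearly uniform given $V_2$.}
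Give the cells independent uniform labels in $[0,1]$, and apply the chain rule to $H(D)$ in the order of the labels. The expected deficiencies
\[
W-H(D_j\mid\text{header and cells with smaller labels})
\]
are non-negative. By Lemma~\ref{lem:budget} their sum over $j$ is at most $r$.

Let $p=(\delta/t)^2$. With probability $p$ the label of $j$ exceeds $1-p$, and then we condition on at least the cells with labels below $1-p$. The remaining cells other than $j$ are distributed as $J_2$. Therefore
\[
W-H(b\mid V_2)\le\frac r{pm}\le\frac{rtk}{\delta^2n}.
\]
Define the \emph{ideal law} by giving $V_2$ its true distribution and taking $b$ uniform and independent of it. By Pinsker's inequality, if $c_1$ is small enough, the true law of $(V_2,b)$ is within total variation distance $\nu$ of the ideal law.

\medskip\noindent\textbf{Step 2: a second candidate.}
For a value $v$, let $A^i(v)$ be the set of queries in $A_j(v)$ that read no cell of $J_i$ when $D_j$ is replaced by $v$. It is determined by $V_i$ and $v$. Let $Y^1\subseteq Y_j$ be the set of queries that read $j$ before any cell of $J_1$. It is determined by $V_1$. We have
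\[
A^1(v)\subseteq A^2(v)\subseteq A_j(v),\qquad A^1(v)\subseteq Y^1 .
\]
A fixed query meets $J_1$ with probability at most $\delta$. By Markov's inequality,
\begin{equation}\label{eq:survive}
|A^1(b)|\ge(1-\eta)|A_j|\qquad\text{except with probability }\delta/\eta .
\end{equation}

Let $Q'=Q(1-\eta)^{-s}$. Call $v$ \emph{eligible} if either $s=0$, or $A^1(v)\ne\emptyset$ and $(|Y^1|/|A^1(v)|)^s\le Q'$. If $(D,j)$ is $s$-admissible and the inequality in~\eqref{eq:survive} holds, then $b$ is eligible.

Let $f_v$ be the uniform distribution on $A^1(v)^s$ for eligible $v$, and let $f_v=0$ for other $v$. If $b$ is eligible, draw a list $x$ from $f_b$. Then draw a value $b'$ from
\[
P_x(v)=\frac{f_v(x)}{\sum_{v'}f_{v'}(x)} .
\]
This experiment uses only $V_1$ and $b$. All events below that involve $x$ or $b'$ include the condition that $b$ is eligible.

Under the ideal law, given $V_2$, the triple $(b,x,b')$ has probability
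\[
\frac1q\cdot\frac{f_b(x)f_{b'}(x)}{\sum_vf_v(x)} .
\]
This expression is symmetric in $b$ and $b'$.

\medskip\noindent\textbf{Step 3: the second candidate is often no larger.}
Let
\[
F(b,x)=P_x\big(\{v\ne b:|A^1(v)|\le|A^1(b)|\}\big).
\]
Given $V_1$ and $x$, the set $\{v:F(v,x)<\tau\}$ has $P_x$-mass at most $\tau+\max_vP_x(v)$. To see this, take its member with the largest $|A^1(v)|$; all the other members together have mass less than $\tau$. So under the ideal law, given $V_1$,
\[
\Pr[F(b,x)<\tau]\le\tau+\frac1q\sum_{x\in(Y^1)^s}\max_vf_v(x)\le\tau+\frac{Q'}q .
\]
Under the true law the probability is at most $\tau+Q'/q+\nu$.

\medskip\noindent\textbf{Step 4: the second candidate hides little.}
Call $v$ \emph{unstable} if $|A^1(v)|<(1-\eta)|A^2(v)|$. This is determined by $V_2$ and $v$.

By~\eqref{eq:survive}, $b$ is unstable with true probability at most $\delta/\eta$, and hence with ideal probability at most $\delta/\eta+\nu$. By symmetry the same ideal bound holds for $b'$. So $b'$ is unstable with true probability at most $\delta/\eta+2\nu$.

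Under the true law, $J_2$ can be drawn after $b'$. Each query of $A_j(b')$ then meets $J_2$ with probability at most $\delta$. Thus $|A^2(b')|\ge(1-\eta)|A_j(b')|$ except with probability $\delta/\eta$.

Call $v$ \emph{deceptive} if $|A^1(v)|<(1-\eta)^2|A_j(v)|$. We have shown that
\[
\Pr[b'\text{ is deceptive}]\le2\delta/\eta+2\nu=\zeta^2/32 .
\]

\medskip\noindent\textbf{Step 5: conclusion.}
Suppose that $v\ne b$ has $P_x(v)>0$ and $|A^1(v)|\le|A^1(b)|$, and that $v$ is not deceptive. Then $A_j(v)$ contains the list $x$, and
\[
|A_j(v)|\le(1-\eta)^{-2}|A_j|\le(1+\gamma)|A_j| .
\]
So $v$ is a rival for $x$. Consequently, if $F(b,x)\ge\tau$ and there is no rival for $x$, then $b'$ is deceptive with conditional probability at least $\tau$. By Step 4, the event that $F(b,x)\ge\tau$ and there is no rival has probability at most $\zeta^2/(32\tau)=\zeta/4$.

Finally, when the inequality in~\eqref{eq:survive} holds, $x$ can be coupled with $s$ uniform elements of $A_j$ so that the two lists differ with probability at most $s\eta$. The expectation in the lemma is therefore at most
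\[
\frac\delta\eta+s\eta+\Big(\tau+\frac{Q'}q+\nu\Big)+\frac\zeta4\le\frac Qq+\zeta ,
\]
where we used $Q'/q\le Q/q+2s\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
In the applications below, $s$, $1/\zeta$ and $1/\gamma$ are polynomial in $k+t+1$. If the hypothesis of Lemma~\ref{lem:rival} fails, then $r\ge n(k+t+1)^{-O(1)}$. This implies both bounds, because $t\le k$ in the second one. We therefore assume that the hypothesis holds.

\begin{proof}[Proof of the first bound]
Take
\[
s=0,\qquad Q=1,\qquad\zeta=\frac1{4(k+1)},\qquad\Lambda=\frac{k+1}{1-1/q},\qquad\gamma=\frac1\Lambda .
\]
By~\eqref{eq:sums} and Markov's inequality,
\[
\Pr[\ell_j\le\Lambda]\ge1-\frac k\Lambda\ge\frac1q+2\zeta .
\]
By Lemma~\ref{lem:rival}, with probability at least $\zeta$ the cell $j$ has load at most $\Lambda$ and also has a rival for the empty list. For such a cell,~\eqref{eq:phi} gives
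\[
\phi_j(D)\ge(1-\Lambda/n)^n\ge e^{-\Lambda-1}.
\]
Since $\Lambda\le k/(1-2^{-w})+2$, the bound follows from Lemma~\ref{lem:transfer}.
\end{proof}

For the second bound we have to allow for filters whose cells are used very unevenly. Define $\psi(x)=1-(1+\ln x)/x$ for $x>1$, and $\psi(x)=0$ for $0\le x\le1$. Then $\cE=k\psi(t)$. For $x>1$,
\[
\frac{\psi'(x)}{\psi(x)}=\frac1x\Big(\frac{x-1}{\ln x}-1\Big)^{-1}
\]
is decreasing, so $\psi$ is log-concave. Hence for $t'\ge2$ and all $x\ge0$,
\begin{equation}\label{eq:tangent}
\psi(x)\le\psi(t')\,e^{a(x/t'-1)},\qquad\text{where }a=\frac{t'\psi'(t')}{\psi(t')}<3 .
\end{equation}

\begin{proof}[Proof of the second bound]
Here $2\le t\le k\le7\ln n\le7W$. Take
\[
Q=q\,k^{-12},\qquad\zeta=k^{-12},\qquad\Lambda=6k,\qquad\gamma=1/\Lambda .
\]
Let $W'=\ln Q$, which is at least $W/2$ for large $n$. Put
\[
x_j=\frac{\ell_j\ln(\pi_j/\ell_j)}{W'},
\]
with $x_j=0$ if $\ell_j=0$.

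\medskip\noindent\textbf{Many cells are good.}
By Lemma~\ref{lem:budget} and Markov's inequality, with probability at least $1/(k+1)$ we have
\[
n\ln\frac1{\alpha(D)}\le(1+1/k)M .
\]
Fix such a $D$. By the log-sum inequality and~\eqref{eq:sums},
\[
\sum_j\ell_j\ln\frac{\pi_j}{\ell_j}\le tn\ln\frac1{\alpha(D)} .
\]
Also $M\le(m+1)W\le(1+1/k)mW$, because $h\le w$ and $m\ge n/k\ge k$. So the average of $x_j$ is at most
\[
t'=t\,(1+1/k)^2\,\frac W{W'} .
\]
Note that $\ln(t'/t)=O(\ln k/k)$. Since $x\psi'(x)\le1$, it follows that $k\psi(t')\le\cE+O(\ln k)$.

With $a$ as in~\eqref{eq:tangent}, the average of $\ell_j/k+ax_j/t'$ is at most $1+a$. For at least a $1/(k+1)$ fraction of the cells, this quantity is at most $(1+a)(1+1/k)$. Call these pairs $(D,j)$ \emph{good}. A good pair has $\ell_j\le\Lambda$. By~\eqref{eq:tangent} and $\ell_j/k\le e^{\ell_j/k-1}$, it also has
\begin{equation}\label{eq:good}
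\ell_j\psi(x_j)\le k\psi(t')\,e^{4/k}\le\cE+O(\ln k).
\end{equation}
A random pair is good with probability at least $1/(k+1)^2$.

\medskip\noindent\textbf{A good cell is often read by few elements.}
For a good pair, let
\[
y=\frac{\ell_j}{\max\{x_j,1\}},\qquad s_j=\lfloor y\rfloor\le6k .
\]
The pair is $s_j$-admissible, by the definition of $x_j$. We claim that
\begin{equation}\label{eq:binomial}
\Pr\big[\mathrm{Bin}(n,\ell_j/n)\le s_j\big]\ge k^{-O(1)}e^{-\cE}.
\end{equation}
This is clear if $\ell_j=0$. Otherwise let $g(v)=v\ln(e\ell_j/v)$. This function is concave and increasing on $[0,\ell_j]$, and $g(0)=0$. Hence $g(y)-g(s_j)\le g(y-s_j)=O(\ln k)$. Moreover, $\ell_j-g(y)=\ell_j\psi(x_j)$.

Both $\ell_j$ and $s_j$ are $O(\log n)$. So by Stirling's formula,
\[
\Pr\big[\mathrm{Bin}(n,\ell_j/n)=s_j\big]\ge\frac{e^{-\ell_j}\ell_j^{s_j}}{2\,s_j!}\ge k^{-O(1)}e^{-\ell_j+g(s_j)}\ge k^{-O(1)}e^{-\ell_j\psi(x_j)} .
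\]
Now~\eqref{eq:good} proves~\eqref{eq:binomial}.

\medskip\noindent\textbf{Combining the two.}
Apply Lemma~\ref{lem:rival} for every integer $0\le s\le6k$. By Markov's inequality and a union bound, the probability that for some such $s$ the pair $(D,j)$ is $s$-admissible and has $\mathrm{fail}_s(D,j)>1/2$ is at most
\[
4(6k+1)k^{-12}\le\frac1{2(k+1)^2}.
\]
So with probability at least $1/(2(k+1)^2)$, the pair is good and $\mathrm{fail}_{s_j}(D,j)\le1/2$. By~\eqref{eq:phi} and~\eqref{eq:binomial}, we get $\E\phi_j(D)\ge k^{-O(1)}e^{-\cE}$. Lemma~\ref{lem:transfer} completes the proof.
\end{proof}

\section{Sliding Bloom Filters with Constant Error}\label{sec:sliding}
We prove Theorem~\ref{thm:sliding}. The notation of this section is independent of the previous two. Define
\[
c=\sup_K\ \inf\{\OPT(n,u)/n:\ n\ge K,\ u\ge Kn\},
\]
which is finite by~\cite{NY}. By definition, $\liminf\OPT(n,u)/n\ge c$ along every sequence with $n\to\infty$ and $u/n\to\infty$.

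It therefore suffices to build, for every small $\delta>0$, a filter that uses $(c+O(\delta))n$ bits apart from $O(1)$ hash functions, and runs in constant time. The hidden constant in the space may depend on $\eps$ and $\sigma$. We split the stream among buckets of constant size, and run a nearly optimal small filter in each bucket.

\subsection{The Algorithm}
Let $d=\lceil4/\sigma\rceil$, with $d=0$ if $\sigma=\infty$, and let $K=\lceil7/\delta^2\rceil$. Choose a large integer $p\ge2d+2$, and let $G=\lceil(p+1)/\delta\rceil$.

By the definition of $c$, there are arbitrarily large $g$ for which some $(g,\lfloor\sigma g\rfloor,\eps)$-Sliding Bloom Filter, on a universe of $Kg$ \emph{names}, uses at most $(c+\delta)g$ bits. Fix one, with $g$ large in terms of the other parameters, and call it the \emph{gadget}. Reserve one name as a dummy, and let $b=\lfloor g/(p-d)\rfloor$.

The gadget will never run for more than $Gb$ steps. On such runs it is a distribution over finitely many deterministic algorithms without false negatives, each described by a table of constant size. We round the probabilities, which adds at most $\delta$ to the error, and sample one table for all buckets.

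Divide time into \emph{epochs} of $T=\lceil n/p\rceil$ steps, and use $N=\lceil T/((1-\delta)b)\rceil$ buckets. A $3$-wise independent hash function gives each element a bucket and a non-dummy name. The standard polynomial family is only nearly uniform; with a large enough field this adds at most $\delta$ to the error. Each bucket works as follows.
\begin{itemize}
\item It buffers the set of names that it received in each of the last $d+1$ epochs. If it receives more than $b$ distinct names in one epoch, it \emph{overflows} and drops the excess.
\item At the end of epoch $i$ it feeds the buffer of epoch $i-d$ to its gadget, padded with dummies to exactly $b$ names.
\item It restarts its gadget every $G$ epochs. The phase of the restarts is uniformly random and common to all buckets.
\item It accepts an element if the name is in a buffer or is accepted by the gadget. It also accepts if there was an overflow or a restart in the current epoch or in the previous $p$ epochs.
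\end{itemize}

\noindent\textbf{Correctness:}
Let $j$ be the current epoch. An element of the window arrived in some epoch $i\ge j-p$. Unless there was a recent overflow or restart, its name is either in a buffer or among the last $(p-d)b\le g$ names fed to the gadget. So it is accepted.

Now let $y$ be an element that is not among the last $n+\lfloor\sigma n\rfloor$. Suppose that $y$ last appeared in epoch $i$, so that $\sigma$ is finite. For large $n$ we have $j-i\ge p(1+\sigma)-2$. The number of batches fed after the batch of epoch $i$ is
\[
j-i-d-1\ge(p-d)(1+\sigma)+1,
\]
because $\sigma d\ge4$. For large $g$ these batches contain at least $(1+\sigma)g$ names. Thus past appearances of $y$ are outside the buffers and outside the gadget's window and slack.

There are three other ways in which $y$ may be accepted regardless of the gadget's guarantee.
\begin{itemize}
\item There was a recent restart. This has probability at most $(p+1)/G\le\delta$.
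\item There was a recent overflow. By Chebyshev's inequality this has probability at most $(p+1)/(\delta^2b)\le\delta$.
\item Another element from the last $G+d+1$ epochs has the same bucket and name as $y$. This has probability at most $(G+d+1)b/(Kg-1)\le\delta$.
\end{itemize}
The input to the gadget is independent of the sampled table, so in all remaining cases its guarantee applies. Including the two rounding errors, the total error is at most $\eps+5\delta$.

\medskip\noindent\textbf{Memory consumption:}
The buffers of a bucket take $O((d+1)(g/p)\log(Kp))$ bits, which is at most $\delta g$ for large $p$. Its counters take $O(\log p)$ bits. There are $(1+O(\delta))n/g$ buckets, so the total is $(c+O(\delta))n$ bits.

\medskip\noindent\textbf{Running time:}
For large $n$ a bucket fits in one word, and each of its operations is a lookup in a table of constant size. The work at the end of an epoch is done lazily. A bucket records its epoch modulo $3$ and is brought up to date whenever it is accessed. In addition, each step brings one bucket up to date, in cyclic order. Since $N\le T$, every bucket is visited in every epoch.

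\subsection{Restoring the Error}
It remains to reduce the error from $\eps+5\delta$ to $\eps$. We add an independent filter that uses generations as in~\cite{NY}, and accept only if both filters accept.

Let $\sigma'=\min\{\sigma,1\}$ and $\mu=10\delta/\eps$. Hash the elements to $4n$ slots with a pairwise independent function, and store only the first $\lceil4\mu n\rceil$ slots. Divide time into generations of $\lfloor\sigma'n/2\rfloor$ steps. A stored slot records the generation in which it was last hit, modulo a number of size $O(1/\sigma')$. A cyclic sweep over $O(1)$ slots per step clears expired records. An element is rejected if its slot is stored and was not hit in any generation that meets the window.

This filter has no false negatives, runs in constant time, and uses $O(\delta n)$ bits. An element that is not among the last $n+\lfloor\sigma n\rfloor$ has a stored slot with probability about $\mu$. Given this, one of the at most $3n/2$ elements in the relevant generations hits its slot with probability at most about $3/8$. So it is rejected with probability at least $\mu/2$. The combined error is at most
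\[
(\eps+5\delta)(1-\mu/2)\le\eps .
\]
This completes the proof of Theorem~\ref{thm:sliding}.

\end{document}
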